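\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title{Almost partitioning $r$-edge-coloured complete hypergraphs into $r$ monochromatic $\ell$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $k$-uniform $\ell$-cycle, the edges are intervals of a cyclic ordering of the vertices and consecutive edges share $\ell$ vertices. We prove an approximate version of Lehel's conjecture for $\ell$-cycles with any number $r$ of colours. If $k-\ell$ does not divide $k$ and $k-\ell\ge\min\{r/2,\,2\sqrt{r\log r}\}$, then every $r$-edge-coloured $K_n^{(k)}$ contains at most $r$ vertex-disjoint monochromatic $\ell$-cycles, of distinct colours, that cover $n-o(n)$ vertices. The number of cycles is best possible. If also $k>(r-2)(k-\ell)$, we show that the $r$-colour Ramsey number of the $\ell$-cycle on $n$ vertices is $(1+(r-1)/a+o(1))n$, where $a$ is the least multiple of $k-\ell$ above $k$. The proofs are topological.
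\end{abstract}

\section{Introduction}

Suppose that each edge of a complete graph receives one of $r$ colours. How many vertex-disjoint monochromatic cycles does it take to cover the vertices? For $r=2$, Lehel conjectured that one cycle of each colour is enough, if sets of at most two vertices count as cycles. This was established for large graphs by {\L}uczak, R\"odl and Szemer\'edi~\cite{LRS} and by Allen~\cite{Allen}, and in full by Bessy and Thomass\'e~\cite{BT}.

Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP} conjectured that $r$ cycles suffice for every $r$. Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS} proved this for $r=3$ up to $o(n)$ uncovered vertices. The exact statement was disproved by Pokrovskiy~\cite{Pok}, and Li and Wang~\cite{LW} recently gave a lower bound that is superlinear in $r$, even for paths.

We study the same question in the complete $k$-uniform hypergraph, or \emph{$k$-graph}, $K_n^{(k)}$. For $1\le\ell<k$, the \emph{$\ell$-cycle} $C_n^{(k,\ell)}$ is defined when $k-\ell$ divides $n$. Its vertex set is $\mathbb{Z}_n$ and its edges are the intervals of length $k$ that start at a multiple of $k-\ell$. It is called \emph{loose} if $\ell=1$ and \emph{tight} if $\ell=k-1$.

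For two colours the approximate problem is understood. Bustamante and Stein~\cite{BS} showed that, for $\ell\le k/2$, two disjoint $\ell$-cycles of different colours cover all but at most $4(k-\ell)$ vertices. Two disjoint tight cycles of different colours cover $n-o(n)$ vertices. This is due to Bustamante, H\`an and Stein~\cite{BHS} for $k=3$ and to Lo and Pfenninger~\cite{LP1} for $k=4$. After further work in~\cite{LP2}, Pfenninger~\cite{Pf} proved it for every $k$.

For more colours, the published bounds are far larger than $r$. Gy\'arf\'as and S\'ark\"ozy~\cite{GS} showed that boundedly many loose cycles partition the vertex set, and S\'ark\"ozy~\cite{Sar} obtained the bound $50rk\log(rk)$ for large $n$. For tight cycles, boundedness is due to Bustamante, Corsten, Frankl, Pokrovskiy and Skokan~\cite{BCFPS}. Bandyopadhyay and Lo~\cite{BL} gave a bound that is polynomial in $r$, with degree exponential in $k$.

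Our first result says that the statement conjectured by Erd\H{o}s, Gy\'arf\'as and Pyber holds approximately for $\ell$-cycles, even in Lehel's stronger form with distinct colours. The cycles may be very close to tight. Apart from a divisibility condition, we need only
\begin{equation}\label{eq:cond}
k-\ell\ \ge\ \min\bigl\{r/2,\ 2\sqrt{r\log r}\bigr\},
\end{equation}
and the right-hand side does not depend on $k$.

\begin{thm}\label{thm:lehel}
Let $r\ge2$ and $1\le\ell<k$ satisfy \eqref{eq:cond}, and suppose that $k-\ell$ does not divide $k$. For every $\eps>0$ and all sufficiently large $n$, every $r$-edge-coloured $K_n^{(k)}$ contains at most $r$ vertex-disjoint monochromatic $\ell$-cycles of distinct colours that together cover at least $(1-\eps)n$ vertices.
\end{thm}

For instance, the theorem applies to $(k-2)$-cycles with up to four colours for every odd $k\ge3$. It applies to loose cycles with up to $ck^2/\log k$ colours, for an absolute constant $c>0$. The bound $r$ on the number of cycles cannot be lowered (Proposition~\ref{prop:extremal}).

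Our second result concerns the Ramsey number $R_r(F)$, the least $N$ for which every $r$-edge-coloured $K_N^{(k)}$ contains a monochromatic copy of $F$. With two colours, its asymptotics were found for loose cycles in~\cite{H1,GSS}, and for tight cycles of length divisible by $k$ in~\cite{H2,LP3,Pf}. With $r$ colours, the benchmark is the theorem of Alon, Frankl and Lov\'asz~\cite{AFL}, which generalises Kneser's conjecture. It gives the value $(1+(r-1)/k+o(1))n$ for a matching on $n$ vertices. For graphs, cycles do not obey this formula once $r\ge4$, since $R_r(C_n)\ge(r-1-o(1))n$ for even $n$~\cite{Sun}. We show that $\ell$-cycles do obey an analogous formula.

\begin{thm}\label{thm:ramsey}
Let $r,k,\ell$ be as in Theorem~\ref{thm:lehel}. Write $k=q(k-\ell)+b$ with $0<b<k-\ell$, and let $a=(q+1)(k-\ell)$. As $n\to\infty$ through multiples of $k-\ell$,
\[
\Bigl(1+\frac{r-1}{a}\Bigr)n-r\ \le\ R_r\bigl(C_n^{(k,\ell)}\bigr)\ \le\ \Bigl(1+\frac{r-1}{k}+o(1)\Bigr)n .
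\]
If $r\le b(q+1)+1$, and in particular if $k>(r-2)(k-\ell)$, then
\[
R_r\bigl(C_n^{(k,\ell)}\bigr)=\Bigl(1+\frac{r-1}{a}+o(1)\Bigr)n .
\]
\end{thm}

The divisibility condition is familiar from the work of K\"uhn, Mycroft and Osthus~\cite{KMO} on Hamilton $\ell$-cycles. It excludes tight cycles, so these two theorems do not settle the tight problem for $r\ge3$. The condition is not needed for the main step of the proof, which is an exact statement about fractional matchings. An \emph{$\ell$-component} of a $k$-graph is a class of the equivalence relation on its edges generated by $|e\cap e'|\ge\ell$. A \emph{monochromatic $\ell$-component} is an $\ell$-component of a colour class.

\begin{thm}\label{thm:frac}
Let $r\ge2$ and $1\le\ell<k$ satisfy \eqref{eq:cond}, and let $n\ge k+r$. Every $r$-edge-coloured $K_n^{(k)}$ contains
\begin{enumerate}[label=\upshape(\roman*)]
\item monochromatic $\ell$-components of distinct colours whose union has a perfect fractional matching, and
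\item a monochromatic $\ell$-component with a fractional matching of weight $n/(k+r-1)$.
\end{enumerate}
\end{thm}

The case $r=2$, $\ell=k-1$ is the fractional statement behind the results on tight cycles in~\cite{LP1,Pf}.

We follow the connected matching method of {\L}uczak~\cite{Luc}. As in~\cite{LP1}, the difficulty is to choose the components, and we choose them topologically. The edges of $K_n^{(k)}$ are the vertices of the polytope $P=\{p\in[0,1]^n:\sum_i p_i=k\}$. A set of edges has a perfect fractional matching exactly when its convex hull contains the centre of $P$. At each point $p$ of the $r$-skeleton of $P$, we round the coordinates at random and select a component that is close to a typical outcome. At most $r+1$ coordinates are random, so concentration of measure shows that nearby points never select two different components of the same colour. This is where $\sqrt{r\log r}$ comes from. We obtain a continuous map from the $r$-skeleton to a complex of dimension at most $r-1$, whose simplices are the sets of components with distinct colours. A degree argument then finds the simplex we need. For the Ramsey numbers we apply the same argument to a second polytope.

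The paper is organised as follows. Section~\ref{sec:prelim} contains notation and standard tools, and Section~\ref{sec:extremal} the lower bounds. In Section~\ref{sec:transfer} we reduce the problems about cycles to fractional problems in complete $k$-graphs. Section~\ref{sec:topology} contains the topological lemma and the rounding map. We prove the three theorems in Section~\ref{sec:matchings} and list open problems in Section~\ref{sec:concluding}.

\section{Preliminaries}\label{sec:prelim}

The integers $r\ge 2$ and $1\le\ell<k$ are fixed throughout, and $d=k-\ell$. We write $\alpha\ll\beta$ if $\alpha$ is sufficiently small in terms of $\beta$, $r$ and $k$. Logarithms are natural. We identify a $k$-graph with its edge set. The indicator vector of a set $S$ is $\one_S$, and $y(S)=\sum_{v\in S}y_v$ for a vector $y$.

A \emph{fractional matching} assigns non-negative weights to the edges so that each vertex receives total weight at most $1$. Its \emph{weight} is the sum over all edges, and it is \emph{perfect} if each vertex receives exactly $1$.

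An \emph{$\ell$-walk} is a sequence $x_1\dots x_{k+td}$ of vertices such that $\{x_{id+1},\dots,x_{id+k}\}$ is an edge for each $0\le i\le t$. It is an \emph{$\ell$-path} if its vertices are distinct.

Suppose that $d\nmid k$. We then write
\[
k=qd+b\quad(0<b<d),\qquad a=(q+1)d,\qquad u=(d-b)q=k-b(q+1).
\]
A \emph{tile} on an edge $e$ is a vector $\one_e+\frac1q\one_B$ with $B\subseteq e$ and $|B|=u$. Its entries sum to $a$. Tiles describe the unbalanced ways in which an $\ell$-path can fill a blown-up edge; compare~\cite{KMO}.

\begin{prop}\label{prop:path}
Let $d\nmid k$, let $x$ be a tile on $[k]$ and let $L\ge1$ be an integer. The complete $k$-partite $k$-graph with parts $U_1,\dots,U_k$ of size $L(q+1)+1$ contains an $\ell$-path on $Lqa+\ell$ vertices that uses at most $Lqx_i+1$ vertices of each $U_i$.
\end{prop}

\begin{proof}
For $j\ge0$ and $h\in[d]$, give position $jd+h$ the label $(h,\,j\bmod(q+1))$ if $h\le b$, and the label $(h,\,j\bmod q)$ if $h>b$. There are $k$ labels, and each appears exactly once among the positions $id+1,\dots,id+k$, for every $i\ge 0$. The labelling has period $qa$. In one period, the $u$ labels with $h>b$ appear $q+1$ times each and the others appear $q$ times each. Match the labels with the parts accordingly, and fill the first $Lqa+\ell$ positions with distinct vertices.
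\end{proof}

For a $k$-graph $F$, let $\nu(F)$ be the maximum of $a\sum_xc_x$, where $x$ ranges over the tiles on edges of $F$, the $c_x$ are non-negative and every entry of $\sum_xc_xx$ is at most $1$. A \emph{cover} of $F$ is a non-negative vector $y$ with $\langle y,x\rangle\ge a$ for each of these tiles. By linear programming duality, $\nu(F)$ is the minimum of $y(V(F))$ over all covers. We use two simple properties.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} If $F$ has a fractional matching of weight $\mu$, then $\nu(F)\ge k\mu$. Indeed, the average of the tiles on $e$ is $\frac ak\one_e$.
\item\label{T2} Deleting a vertex or an edge lowers $\nu$ by at most $a$. Indeed, a cover of the smaller $k$-graph becomes a cover of $F$ when we add $a$ to one suitable entry.
\end{enumerate}

We also need three standard results.

\begin{lem}[McDiarmid~\cite{McD}]\label{lem:mcd}
Let $Y$ be a function of $m$ independent random variables, and suppose that changing one variable changes $Y$ by at most $c$. For $t\ge0$, each of $\Prob(Y\ge\E Y+t)$ and $\Prob(Y\le\E Y-t)$ is at most $\exp(-2t^2/(mc^2))$.
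\end{lem}

The \emph{density} of disjoint vertex sets $V_1,\dots,V_k$ in a $k$-graph is the proportion of tuples in $V_1\times\dots\times V_k$ that form edges. The sets are \emph{$\eta$-regular} if this density changes by at most $\eta$ on passing to any subsets $U_i\subseteq V_i$ with $|U_i|\ge\eta|V_i|$.

\begin{lem}[Weak regularity lemma~\cite{Chung}]\label{lem:reg}
For every $\eta>0$ there is $t_1$ such that every $k$-graph on $n\ge t_1$ vertices has a vertex partition $V_0,V_1,\dots,V_t$ with $1/\eta\le t\le t_1$, $|V_0|\le\eta n$ and $|V_1|=\dots=|V_t|$, in which all but at most $\eta t^k$ of the $k$-subsets of $\{V_1,\dots,V_t\}$ are $\eta$-regular.
\end{lem}

\begin{lem}[Erd\H{o}s~\cite{Erd}]\label{lem:erdos}
For all $\eta>0$ and $L$, every $k$-partite $k$-graph with sufficiently large parts and density at least $\eta$ contains a complete $k$-partite $k$-graph with parts of size $L$.
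\end{lem}

\section{Extremal examples}\label{sec:extremal}

Both lower bounds come from the usual ordered colouring.

\begin{prop}\label{prop:extremal}
Let $a=\lceil k/d\rceil d$.
\begin{enumerate}[label=\upshape(\roman*)]
\item There is $\eps>0$ such that, for all large $n$, some $r$-edge-colouring of $K_n^{(k)}$ has no $r-1$ or fewer vertex-disjoint monochromatic $\ell$-cycles covering $(1-\eps)n$ vertices.
\item $R_r(C_n^{(k,\ell)})\ge n+(r-1)(\lceil n/a\rceil-1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Partition the vertices into $S_1,\dots,S_r$, and give an edge colour $i$ if $S_i$ is the first part that it meets. An $\ell$-cycle on $m$ vertices has $m/d$ edges, and each vertex lies in at most $\lceil k/d\rceil$ of them. So if it has colour $i$, then it contains at least $m/a$ vertices of $S_i$ and no vertex of an earlier part.

For (i), take parts of linear size with $|S_i|\ge2a\sum_{j<i}|S_j|$ for every $i$. Given fewer than $r$ disjoint monochromatic cycles, some colour $i$ is not used. The cycles of later colours avoid $S_i$, and those of earlier colours have at most $|S_i|/2$ vertices in total. So half of $S_i$ is uncovered.

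For (ii), take $|S_r|=n-1$ and $|S_i|=\lceil n/a\rceil-1$ for $i<r$.
\end{proof}

\section{From fractional tilings to cycles}\label{sec:transfer}

In this section we assume that $d\nmid k$, and we prove the following reduction. It plays the role of the passage from connected matchings to tight cycles in~\cite{LP1}. Its hypothesis involves only complete $k$-graphs, which matters because the topological argument uses every edge.

\begin{lem}\label{lem:transfer}
Let $0<\alpha\le1$ and $p\in[r]$. Suppose that, for all large $s$, every $r$-edge-coloured $K_s^{(k)}$ has at most $p$ monochromatic $\ell$-components of distinct colours whose union $F$ satisfies $\nu(F)\ge\alpha s$. Let $1/n\ll\eps$ and let $H$ be an $r$-edge-coloured $K_n^{(k)}$.

Then $H$ contains at most $p$ vertex-disjoint monochromatic $\ell$-cycles of distinct colours covering at least $(\alpha-\eps)n$ vertices. If $p=1$, then $H$ contains a monochromatic $C_{n'}^{(k,\ell)}$ for every multiple $n'$ of $d$ with $\eps n\le n'\le(\alpha-\eps)n$.
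\end{lem}

We will apply the hypothesis to a random set of $s$ vertices of $H$. Bounded random subsets also drive Lang's work on tilings~\cite{Lang}.

\subsection{Linked sets of edges}

Let $H$ be an $r$-edge-coloured $K_n^{(k)}$ with vertex set $V$. A set $K$ of edges of one colour is \emph{$\beta$-linked} if there is an integer $1\le m\le1/\beta$ with the following property. For any orderings $x,x'$ of any two edges of $K$, possibly the same edge, there are at least $\beta n^m$ sequences $z\in V^m$ such that $xzx'$ is an $\ell$-walk in that colour.

The next lemma shows that components of a random sample extend to linked sets. Its proof is a finite version of the convergence of iterated orthogonal projections~\cite{Hal}.

\begin{lem}\label{lem:linked}
Let $1/n\ll\beta\ll1/s$ and let $H$ be an $r$-edge-coloured $K_n^{(k)}$. One can assign to each edge $e$ a possibly empty $\beta$-linked set $K(e)$ of edges of the same colour as $e$, so that the following holds.

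Choose $v_1,\dots,v_s\in V$ independently and uniformly. With probability at least $1/2$, these vertices are distinct and, for every edge $e$ of $H[\{v_1,\dots,v_s\}]$, the monochromatic $\ell$-component of $H[\{v_1,\dots,v_s\}]$ containing $e$ is a subset of $K(e)$.
\end{lem}

\begin{proof}
Choose constants with $\beta\ll\zeta\ll\gamma\ll1/s$, and consider one colour class. As long as some $\ell$-set lies in at least one but fewer than $\gamma n^d$ of its remaining edges, delete those edges. At most $\gamma n^k$ edges are deleted. Let $G$ be what remains, and suppose that $G\neq\emptyset$. Let $\Omega\subseteq V^k$ be the set of orderings of edges of $G$, with the uniform probability measure.

We identify an operator $M$ on $L^2(\Omega)$ with its kernel, so that $Mf(x)=\E_{x'}M(x,x')f(x')$. Its Hilbert--Schmidt norm is $\|M\|=(\E_{x,x'}M(x,x')^2)^{1/2}$. Each permutation $\pi$ of the $k$ coordinates acts as a unitary operator $U_\pi$. For a $d$-set $J\subseteq[k]$, let $E_J$ be the conditional expectation given the coordinates outside $J$. This is an orthogonal projection.

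Let $T$ be the transition operator of the random walk that moves from $x$ to a uniformly chosen element of $\Omega$ of the form $(x_{d+1},\dots,x_k,y_1,\dots,y_d)$. There are at least $\gamma n^d$ choices at each step, and $|\Omega|\le n^k$. Hence, if $td\ge k$,
\begin{equation}\label{eq:walks}
T^t(x,x')\le\gamma^{-t}n^{-(td-k)}\,\bigl|\{z\in V^{td-k}: xzx'\text{ is an $\ell$-walk in }G\}\bigr|.
\end{equation}
In particular $\|T^k\|\le\gamma^{-k}$.

\begin{claim}\label{claim:M}
There is $1\le j\le1+\gamma^{-2k}\zeta^{-2}$ such that $M=T^{jk}$ satisfies
\[
\|M-U_\pi M\|,\ \|M-E_JM\|,\ \|M-M^*\|\ \le\ 5k^3\zeta
\]
for all permutations $\pi$ and all $d$-sets $J$.
\end{claim}

\begin{proof}[Proof of Claim]
We have $T=E_{[d]}S$, where $S$ is the unitary operator given by the cyclic shift of the coordinates by $d$. As $S^k$ is the identity, $T^k=E_{J_1}\cdots E_{J_k}$, where $J_i=\{(i-1)d+1,\dots,id\}$ modulo $k$. The norms $\|T^{jk}\|$ are non-increasing, so some $j$ in the stated range has $\|M\|^2-\|T^kM\|^2\le\zeta^2$.

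Multiply $M$ on the left by $E_{J_k},\dots,E_{J_1}$ in turn. By Pythagoras' theorem, each multiplication moves the current operator by at most $\zeta$. So $M$ is within $k\zeta$ of an operator fixed by $E_{J_i}$, and therefore $\|M-E_{J_i}M\|\le k\zeta$ for every $i$. If $\pi$ moves only coordinates in $J_i$, then $U_\pi E_{J_i}=E_{J_i}$, and so $\|M-U_\pi M\|\le2k\zeta$.

Let $g=\gcd(k,d)$. The intervals $J_i$ start at all positions congruent to $1$ modulo $g$. Since $d\nmid k$, we have $d\ge2g$, so any two consecutive positions lie in a common $J_i$. Every permutation is a product of at most $k^2$ transpositions of consecutive positions. Hence $\|M-U_\pi M\|\le2k^3\zeta$ for every $\pi$. Since $T^kM=MT^k$, the same argument on the right gives $\|M-MU_\pi\|\le2k^3\zeta$.

Every $E_J$ has the form $U_\pi E_{J_1}U_\pi^{-1}$, which gives the second bound. Finally, $T^*$ is the operator of the walk run backwards. So $M^*=U_\rho MU_\rho$, where $\rho$ reverses the coordinates, and this gives the third bound.
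\end{proof}

Define vectors $\phi(x)=M(x,\cdot)$ and $\psi(x)=M(\cdot,x)$ in $L^2(\Omega)$, and let $\phi_J(x)=(E_JM)(x,\cdot)$. Note that $\phi_J(x)$ depends only on the coordinates of $x$ outside $J$. Call an edge of $G$ \emph{typical} if, for each of its orderings $x$, the vector $\phi(x)$ is within $\sqrt\zeta$ of $\psi(x)$, of every $\phi(\pi x)$ and of every $\phi_J(x)$. By Claim~\ref{claim:M} and Markov's inequality, all but at most $\gamma n^k$ edges of $G$ are typical.

Suppose that two typical edges share at least $\ell$ vertices. They have orderings that agree outside some $d$-set $J$. It follows that $\|\phi(x)-\phi(x')\|_2\le4\sqrt\zeta$ for all orderings $x$ of the first and $x'$ of the second.

For a typical edge $e$, let $K(e)$ be the set of edges that can be reached from $e$ by a sequence of at most $s^k$ typical edges of $G$, in which consecutive edges share at least $\ell$ vertices. For all other edges $e$ of this colour, let $K(e)=\emptyset$. If $x,x'$ are orderings of edges of $K(e)$, then
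\[
\|\phi(x)-\psi(x')\|_2\le(8s^k+1)\sqrt\zeta\le1/2.
\]
The function $\phi(x)$ has mean $1$, so its norm is at least $1$. Therefore
\[
T^{2jk}(x,x')=\langle\phi(x),\psi(x')\rangle\ge\|\phi(x)\|_2^2-\tfrac12\|\phi(x)\|_2\ge\tfrac12 .
\]
By \eqref{eq:walks}, $K(e)$ is $\beta$-linked.

Carry this out for each colour. At most $2r\gamma n^k$ edges of $H$ are not typical. So, with probability at least $1/2$, the vertices $v_1,\dots,v_s$ are distinct and span only typical edges. They span at most $s^k$ edges, so the conclusion follows from the definition of $K(e)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:transfer}}

We may assume that $\eps$ is small, and it suffices to prove the lemma with $7\eps$ in place of $\eps$. Choose constants with
\[
1/n\ll1/L\ll\eta,\beta\ll1/s\ll\eps,
\]
and apply Lemma~\ref{lem:linked}. For a $k$-graph $F$ on $V$ and a sequence $\mathbf v$ of vertices, let $F[\mathbf v]$ be the $k$-graph on the index set of $\mathbf v$ whose edges are the $k$-sets of indices that give an edge of $F$.

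\medskip\noindent\textbf{Step 1: choosing the linked sets.}
Let $\mathbf v\in V^s$ be uniformly random. By the hypothesis and Lemma~\ref{lem:linked}, with probability at least $1/2$ the sequence $\mathbf v$ spans at most $p$ edges $e_i$ of distinct colours such that $F=\bigcup_iK(e_i)$ satisfies $\nu(F[\mathbf v])\ge\alpha s$.

There are at most $(s^k+1)^r$ choices for the indices of these edges. So one choice succeeds with probability at least $\delta=(s^k+1)^{-r}/2$. Fix the at most $kr$ entries of $\mathbf v$ with these indices so that the conditional probability of success is still at least $\delta$. This fixes the edges $e_i$ and the $k$-graph $F$.

Let $\mathbf v'$ consist of the remaining entries. By~\ref{T2}, we have $\nu(F[\mathbf v'])\ge\alpha s-akr$ with probability at least $\delta$. Also by~\ref{T2}, changing one entry changes $\nu(F[\mathbf v'])$ by at most $a$. Lemma~\ref{lem:mcd} now gives
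\begin{equation}\label{eq:mean}
\E\,\nu(F[\mathbf v'])\ge\alpha s-akr-a\sqrt{s\log(1/\delta)}\ge(\alpha-\eps)s .
\end{equation}

\medskip\noindent\textbf{Step 2: a fractional tiling of the reduced graph.}
Apply Lemma~\ref{lem:reg} to $F$. Let $\mathcal R$ be the $k$-graph on $[t]$ whose edges correspond to the $\eta$-regular $k$-sets of clusters with density at least $2\eta$. Take a cover $y$ of $\mathcal R$ with total weight $\nu(\mathcal R)$. Give each vertex of $V_i$ the weight $y_i$, and each vertex of $V_0$ the weight $0$.

A uniformly random $k$-tuple of vertices forms an edge of $F$ that does not lie over an edge of $\mathcal R$ with probability $O_k(\eta)$. After such edges are deleted from $F[\mathbf v']$, the weights form a cover. So~\ref{T2} gives
\[
\E\,\nu(F[\mathbf v'])\le s\,\nu(\mathcal R)/t+O_k(s^k\eta).
\]
With \eqref{eq:mean}, this shows that $\nu(\mathcal R)\ge(\alpha-2\eps)t$. Let $(c_x)$ be coefficients attaining $\nu(\mathcal R)$.

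\medskip\noindent\textbf{Step 3: covering by paths.}
We set aside a random reservoir, as in~\cite{RRS}. Put each vertex in $Z$ independently with probability $\eps$. By Lemma~\ref{lem:mcd} and a union bound, we may fix $Z$ with the following two properties.
\begin{enumerate}[label=(Z\arabic*)]
\item $|Z\cap V_i|\le2\eps|V_i|$ for all $i\in[t]$.
\item\label{Z2} For each $K(e_i)$, with its integer $m$, and any two orderings $x,x'$ of its edges, there are at least $\beta\eps^mn^m/2$ sequences $z$ of $m$ distinct vertices of $Z$ such that $xzx'$ is an $\ell$-walk in the colour of $e_i$.
\end{enumerate}
For~\ref{Z2}, note that the expected number of sequences is at least $(\beta-o(1))\eps^mn^m$, and that one vertex affects at most $mn^{m-1}$ of them. So each of the at most $rn^{2k}$ conditions fails with probability $e^{-\Omega(n)}$.

For each tile $x$ of $\mathcal R$, we greedily choose $\lfloor(1-4\eps)c_x|V_1|/(Lq)\rfloor$ paths as in Proposition~\ref{prop:path}. The paths will be disjoint from each other and from $Z$, and each will have all its edges in a single $K(e_i)$. Together they use at most $(1-4\eps)(1+1/L)|V_1|\le(1-3\eps)|V_1|$ vertices of each cluster. So at least $\eps|V_1|$ vertices of each cluster are always available. By regularity, some $K(e_i)$ has density at least $\eta/r$ between the available parts of the $k$ clusters supporting $x$. Lemma~\ref{lem:erdos} and Proposition~\ref{prop:path} then supply the next path.

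The number of tiles is bounded independently of $n$. So the paths cover at least
\[
(1-4\eps)\,\nu(\mathcal R)\,|V_1|-O(1)\ge(\alpha-7\eps)n
\]
vertices. There are at most $n/L$ paths.

\medskip\noindent\textbf{Step 4: connecting.}
For each $i$, arrange the paths in $K(e_i)$ cyclically, and join the last edge of each path to the first edge of the next using~\ref{Z2}. The connections use at most $n/(\beta L)$ vertices in total. These meet at most $mn^m/(\beta L)<\beta\eps^mn^m/2$ sequences of length $m$, so the connections can be chosen disjoint. This gives the required cycles.

Finally, let $p=1$ and let $n'$ be a multiple of $d$ with $7\eps n\le n'\le(\alpha-7\eps)n$. A path together with its connection has $L'=Lqa+\ell+m$ vertices, and $d$ divides $L'$ because $d$ divides $k+m$. Keep only $j=\lceil n'/L'\rceil$ of the paths. Before connecting them, delete the last $d$ vertices from $(jL'-n')/d$ of them. This is possible as $(jL'-n')/d<L'\le j$. The resulting cycle has exactly $n'$ vertices. \qed

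\section{Maps from skeleta}\label{sec:topology}

For a convex polytope $Q$, let $Q^{(j)}$ be the union of its non-empty faces of dimension at most $j$. Since $Q$ is contractible, $Q^{(j)}$ is $(j-1)$-connected. This section does not use the assumption $d\nmid k$.

\subsection{A topological lemma}

The next lemma is in the spirit of Karasev's topological central point theorem~\cite{Kar} and of Dobbins's theorem on barycentres of points in a skeleton~\cite{Dob}. The essential feature is that the map is needed only on the $r$-skeleton, however large the dimension of the polytope.

\begin{lem}\label{lem:top}
Let $Q\subseteq\R^D$ be a convex polytope with the origin in its interior, where $D\ge r+1$. Let $\N$ be a finite simplicial complex of dimension at most $r-1$, and let $g\colon Q^{(r)}\to\N$ and $h\colon\N\to\R^D$ be continuous. Then there are a face $\tau$ of $Q$ of dimension at most $r-1$ and a point $x\in\tau$ such that
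\[
\langle h(g(x)),w\rangle\le0\quad\text{for all }w\in\tau .
\]
\end{lem}

\begin{proof}
For a proper non-empty face $\tau$, let
\[
O_\tau=\{y\in\R^D:\langle y,w\rangle>0\text{ for some }w\in\tau\}.
\]
This is an open subset of $\R^D\setminus\{0\}$ containing $\tau$, and $O_{\tau'}\subseteq O_\tau$ whenever $\tau'\subseteq\tau$. Some vector $c$ satisfies $\langle c,w\rangle=1$ for all $w\in\tau$, and $O_\tau$ is star-shaped about $c$. So $O_\tau$ is acyclic.

Suppose that the lemma fails. Then $h(g(\tau))\subseteq O_\tau$ for every face $\tau$ of dimension at most $r-1$. By compactness, this persists under small perturbations of $g$. Subdivide $\N$ finely and apply the simplicial approximation theorem. We may then assume that $g$ is simplicial with respect to an iterated barycentric subdivision of $\partial Q$.

We use coefficients in $\mathbb Z_2$. Fixing orderings of the vertices, we regard simplicial chains as singular chains. For a face $\tau$, let $[\tau]$ be the sum of the top-dimensional simplices that subdivide it. Define two maps from the cellular chain complex of $\partial Q$ to the singular chain complex of $\R^D\setminus\{0\}$ by
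\[
\iota(\tau)=[\tau]\qquad\text{and}\qquad
\kappa(\tau)=\begin{cases}h_\#g_\#[\tau]&\text{if }\dim\tau\le r-1,\\0&\text{otherwise,}\end{cases}
\]
where $g_\#$ is the induced map of simplicial chains. Both are augmentation-preserving chain maps. The only point to check is that $\kappa(\partial\tau)=0$ when $\dim\tau=r$. In this case $g_\#[\tau]=0$, because $\N$ has no $r$-simplices, and so $g_\#\partial[\tau]=\partial g_\#[\tau]=0$.

Both $\iota(\tau)$ and $\kappa(\tau)$ are supported in the acyclic set $O_\tau$. By the acyclic carrier theorem~\cite[\S13]{Mun}, $\iota$ and $\kappa$ are chain homotopic. However, $\iota$ sends the fundamental class of $\partial Q$ to the non-zero element of $H_{D-1}(\R^D\setminus\{0\})$, while $\kappa$ vanishes in dimension $D-1\ge r$. This is a contradiction.
\end{proof}

\subsection{The rounding map}

Let $H$ be an $r$-edge-coloured $K_n^{(k)}$ on $[n]$, and let
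\[
P=\Bigl\{p\in[0,1]^n:\sum_ip_i=k\Bigr\}.
\]
The vertices of $P$ are the vectors $\one_e$ for $e\in H$. A face is obtained by fixing some coordinates to be $0$ or $1$, and a face of dimension $m\ge1$ has exactly $m+1$ non-constant coordinates. We say that a monochromatic $\ell$-component $C$ \emph{meets} a face $\tau$ if $\one_e\in\tau$ for some $e\in C$.

Let $\N(H)$ be the simplicial complex whose vertices are the monochromatic $\ell$-components of $H$ and whose simplices are the sets of components with distinct colours. Its dimension is at most $r-1$. The \emph{support} of a point of $\N(H)$ is the smallest simplex containing it.

\begin{lem}\label{lem:rounding}
If \eqref{eq:cond} holds, then there is a continuous map $f\colon P^{(r)}\to\N(H)$ with the following property. Whenever $p\in P^{(r)}$ lies in a face $\tau$ of $P$, every component in the support of $f(p)$ meets $\tau$.
\end{lem}

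\begin{proof}
For $p\in P$, let $\xi\subseteq[n]$ contain each $i$ independently with probability $p_i$. For a non-empty set $\mathcal E$ of edges, define
\[
\dist(\xi,\mathcal E)=\min_{e\in\mathcal E}|\xi\triangle e|
\qquad\text{and}\qquad
\Delta_{\mathcal E}(p)=\E\dist(\xi,\mathcal E).
\]
Coupling the coordinates shows that $|\Delta_{\mathcal E}(p)-\Delta_{\mathcal E}(p')|\le\|p-p'\|_1$. Moreover,
\begin{equation}\label{eq:close}
\Delta_{\mathcal E}(p)+\Delta_{\mathcal E'}(p)<2d+2
\quad\Longrightarrow\quad
|e\cap e'|\ge\ell\ \text{ for some }e\in\mathcal E,\ e'\in\mathcal E'.
\end{equation}
Indeed, the triangle inequality gives $e$ and $e'$ with $|e\triangle e'|<2d+2$, and $|e\triangle e'|$ is even.

\begin{claim}\label{claim:heavy}
Let $p\in P^{(r)}$ and let $\tau$ be the smallest face containing $p$. Some monochromatic $\ell$-component $C$ meets $\tau$ and satisfies $\Delta_C(p)\le d+1/2$.
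\end{claim}

\begin{proof}[Proof of Claim]
At most $r+1$ coordinates of $p$ lie outside $\{0,1\}$. Suppose first that $r\le2d$. Choose a random vertex $\one_e$ of $\tau$ with mean $p$, independently of $\xi$. Then
\[
\E|\xi\triangle e|=2\sum_ip_i(1-p_i)\le(r+1)/2\le d+1/2,
\]
so the component of one of these edges works.

Now suppose that $r>2d$. By \eqref{eq:cond}, $d\ge2\sqrt{r\log r}$. Thus $r>16\log r$, and so $r>60$. For each outcome $\xi$, fix an edge $e(\xi)$ with $\one_{e(\xi)}\in\tau$ and $|\xi\triangle e(\xi)|=\bigl||\xi|-k\bigr|$. Such an edge is obtained by adding or removing elements among the non-constant coordinates of $\tau$. Call a set $\mathcal E$ of edges \emph{heavy} if $\Prob(e(\xi)\in\mathcal E)\ge1/(3r)$.

Let $\mathcal E$ be heavy and put $Y=\dist(\xi,\mathcal E)-\bigl||\xi|-k\bigr|$. Then $Y=0$ with probability at least $1/(3r)$, and each coordinate changes $Y$ by at most $2$. Lemma~\ref{lem:mcd} gives $\E Y\le\sqrt{2(r+1)\log(3r)}$. Also, $|\xi|$ has mean $k$ and variance at most $(r+1)/4$. Therefore
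\[
\Delta_{\mathcal E}(p)\le\sqrt{2(r+1)\log(3r)}+\tfrac12\sqrt{r+1}\le2\sqrt{r\log r}\le d .
\]
The middle inequality uses $r+1\le1.02r$, $\log(3r)\le1.27\log r$ and $\log r\ge4$.

Some colour is taken by $e(\xi)$ with probability at least $1/r$. If none of its components were heavy, we could split these components into two groups, each with heavy union. By \eqref{eq:close}, an edge from one group would share $\ell$ vertices with an edge from the other, which is impossible. So some component is heavy, and it has both required properties.
\end{proof}

Triangulate $P^{(r)}$, refining its faces, so that every simplex has $\ell_1$-diameter at most $1/2$. Send each vertex $p$ of the triangulation to a component $C(p)$ given by Claim~\ref{claim:heavy}. If $p$ and $p'$ are vertices of a common simplex, then
\[
\Delta_{C(p)}(p)+\Delta_{C(p')}(p)\le2d+3/2.
\]
By \eqref{eq:close}, $C(p)$ and $C(p')$ are equal or have different colours. Hence $p\mapsto C(p)$ extends to a simplicial map $f$. If a point lies in a face $\tau$, then so do all vertices of the smallest simplex containing it. So $f$ has the stated property.
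\end{proof}

\section{Monochromatic connected matchings in \texorpdfstring{$K_n^{(k)}$}{Kn(k)}}\label{sec:matchings}

Until the final two proofs, we assume that \eqref{eq:cond} holds, that $n\ge k+r$ and that $H$ is an $r$-edge-coloured $K_n^{(k)}$ on $[n]$. Let $\N=\N(H)$ and let $f$ be the map from Lemma~\ref{lem:rounding}.

We apply Lemma~\ref{lem:top} to polytopes of dimension $n-1\ge r+1$ that lie in a hyperplane of constant coordinate sum. We take the average $o$ of the vertices as the origin. A vector $y\in\R^n$ is identified with its projection to the space of vectors with sum zero, which does not affect $\langle y,w-o\rangle$ for $w$ in the polytope.

\begin{proof}[Proof of Theorem~\ref{thm:frac}(i)]
Here the polytope is $P$, and $o=\frac kn\one_{[n]}$. Suppose that the statement is false. Then, for every simplex $\sigma$ of $\N$, the point $o$ lies outside the convex hull of $\{\one_e:e\in\bigcup\sigma\}$. So there is a vector $y_\sigma$ with $\langle y_\sigma,\one_e-o\rangle>0$ for all $e\in\bigcup\sigma$. Let $h$ send the barycentre of each $\sigma$ to $y_\sigma$, and extend $h$ linearly over the barycentric subdivision of $\N$.

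Let $\tau$ be a face of $P$ of dimension at most $r-1$ and let $x\in\tau$. Then $h(f(x))$ is a convex combination of $y_{\sigma_0},\dots,y_{\sigma_j}$ for a chain $\sigma_0\subset\dots\subset\sigma_j$ of non-empty subsets of the support of $f(x)$. Take $C\in\sigma_0$. By Lemma~\ref{lem:rounding}, some $e\in C$ has $\one_e\in\tau$. As $C$ belongs to every $\sigma_i$, we have $\langle h(f(x)),\one_e-o\rangle>0$. This holds for all such $\tau$ and $x$, contradicting Lemma~\ref{lem:top}.
\end{proof}

The next lemma gives both Theorem~\ref{thm:frac}(ii) and the sharp constant in Theorem~\ref{thm:ramsey}.

\begin{lem}\label{lem:cover}
Let $\lambda>0$ and let $u'$ be an integer with $u'=0$ or $1\le u'\le k-r+1$. Put $a'=k+\lambda u'$. Suppose that each monochromatic $\ell$-component $C$ of $H$ is given a non-negative vector $y_C$ such that
\[
y_C(e)+\lambda\,y_C(B)\ge a'\qquad\text{whenever }e\in C,\ B\subseteq e,\ |B|=u'.
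\]
Then $y_C([n])\ge a'n/(a'+r-1)$ for some $C$.
\end{lem}

\begin{proof}
Let $Q$ be the polytope with vertices
\[
\one_A+\lambda\one_B,\qquad B\subseteq A\subseteq[n],\quad|A|=k+r-1,\quad|B|=u'.
\]
It has dimension $n-1$, and $o=\frac{a'+r-1}{n}\one_{[n]}$. For a face $\tau$ of $Q$, let $A(\tau)$ be the intersection of the sets $A$, and let $B(\tau)$ be the union of the sets $B$, over all vertices of $\tau$.

\begin{claim}\label{claim:faces}
If $\dim\tau\le r-1$, then $B(\tau)\subseteq A(\tau)$ and $|B(\tau)|\le k\le|A(\tau)|$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\tau$ be the face on which $\langle c,\cdot\rangle$ is maximised. Order the level sets of $i\mapsto c_i$ by decreasing value. A vertex $\one_A+\lambda\one_B$ lies in $\tau$ exactly when each of $A$ and $B$ consists of some initial level sets and part of the next one.

Say that $A$ \emph{splits} a level set $I$ if $\emptyset\ne A\cap I\ne I$, and likewise for $B$. Each of $A$ and $B$ splits at most one level set, and this set does not depend on the vertex of $\tau$. The face $\tau$ is invariant under permutations of each level set. So a split level set $I$ satisfies $|I|-1\le\dim\tau\le r-1$.

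A level set split by both $A$ and $B$ would contain $A\setminus B$ and two further elements. It would have more than $r$ elements, so there is no such set. Now $A(\tau)$ is obtained from $A$ by removing the level set split by $A$, if there is one. Similarly, $B(\tau)$ is obtained from $B$ by adding the level set split by $B$, if there is one. It follows that $B(\tau)\subseteq A(\tau)$.

Each of these operations changes at most $r-1$ elements. So $|A(\tau)|\ge k$. If $u'=0$, then $B(\tau)=\emptyset$, and otherwise $|B(\tau)|\le u'+r-1\le k$.
\end{proof}

For $\dim\tau\le r-1$, let $P_\tau$ be the face of $P$ spanned by the vectors $\one_e$ with $B(\tau)\subseteq e\subseteq A(\tau)$. It is non-empty by Claim~\ref{claim:faces}, and $P_{\tau'}\subseteq P_\tau$ whenever $\tau\subseteq\tau'$.

We construct a continuous map $\theta\colon Q^{(r)}\to P^{(r)}$. The simplices of the barycentric subdivision of $Q^{(r-1)}$ correspond to chains $\tau_0\subset\dots\subset\tau_j$ of faces, with $j\le r-1$. By induction on $j$, map each such simplex into the $r$-skeleton of $P_{\tau_0}$. This is possible because its boundary has already been mapped there, and this skeleton is $(r-1)$-connected. Then extend $\theta$ over the $r$-dimensional faces of $Q$, using that $P^{(r)}$ is $(r-1)$-connected.

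Let $g=f\circ\theta$, and let $h$ be the map on $\N$ that is linear on simplices and sends each $C$ to $y_C$. Suppose that the lemma is false, so that $\langle y_C,o\rangle<a'$ for every $C$.

Let $\tau$ be a face of $Q$ of dimension at most $r-1$ and let $x\in\tau$. Then $\theta(x)\in P_{\tau_0}$ for some face $\tau_0\subseteq\tau$. Fix a vertex $w=\one_A+\lambda\one_B$ of $\tau_0$. By Lemma~\ref{lem:rounding}, each component $C$ in the support of $g(x)$ contains an edge $e$ with
\[
B\subseteq B(\tau_0)\subseteq e\subseteq A(\tau_0)\subseteq A.
\]
As $y_C$ is non-negative,
\[
\langle y_C,w\rangle\ge y_C(e)+\lambda\,y_C(B)\ge a'>\langle y_C,o\rangle .
\]
The same vertex $w$ works for all these components, so $\langle h(g(x)),w-o\rangle>0$. This holds for all such $\tau$ and $x$, contradicting Lemma~\ref{lem:top}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}(ii)]
Apply Lemma~\ref{lem:cover} with $u'=0$, taking $y_C$ to be $k$ times a minimum fractional vertex cover of $C$. Some component has fractional cover number at least $n/(k+r-1)$. By linear programming duality, it has a fractional matching of this weight.
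\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lehel}]
By Theorem~\ref{thm:frac}(i) and~\ref{T1}, the hypothesis of Lemma~\ref{lem:transfer} holds with $\alpha=1$ and $p=r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
The lower bound follows from Proposition~\ref{prop:extremal}(ii). If the hypothesis of Lemma~\ref{lem:transfer} holds with $p=1$ and some $\alpha$, then that lemma gives
\[
R_r\bigl(C_n^{(k,\ell)}\bigr)\le(1/\alpha+o(1))n.
\]
By Theorem~\ref{thm:frac}(ii) and~\ref{T1}, we may always take $\alpha=k/(k+r-1)$.

Suppose now that $r\le b(q+1)+1$, that is, $u\le k-r+1$. Apply Lemma~\ref{lem:cover} with $u'=u$ and $\lambda=1/q$, so that $a'=a$. Take $y_C$ to be a cover of $C$ with total weight $\nu(C)$. This shows that we may take $\alpha=a/(a+r-1)$. Finally, if $k>(r-2)d$, then $q\ge r-2$, and so $r\le b(q+1)+1$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

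The assumption $d\nmid k$ is needed in Claim~\ref{claim:M}, where it allows an $\ell$-walk to reorder the vertices of an edge. If $d$ divides $k$, then an $\ell$-walk replaces whole blocks of $d$ vertices and never mixes different blocks. For $d\ge2$, two edges of one $\ell$-component then need not lie on a common $\ell$-walk. Theorem~\ref{thm:frac} still holds in this case, but we do not know whether Theorem~\ref{thm:lehel} does.

Some condition like \eqref{eq:cond} is necessary in Theorem~\ref{thm:frac}. For $k=2$, $\ell=1$ and $r=4$, colour a balanced blow-up of the affine plane of order $3$ by parallel classes. Every monochromatic component has at most $n/3$ vertices, so it has no fractional matching of weight $n/5$. We have not shown that $\sqrt{r\log r}$ is the correct order of growth, and it would be interesting to determine how $k-\ell$ must depend on $r$.

Two further problems remain. The first is to determine the Ramsey numbers in Theorem~\ref{thm:ramsey} when $r>b(q+1)+1$. The second is to decide whether the $o(n)$ uncovered vertices in Theorem~\ref{thm:lehel} can be reduced to a bounded number throughout its range.

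\end{document}
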